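\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}{\mathit{val}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\fA}{f_{\mathcal A}}

\title{A short proof for dynamic indexing and LZ factorization\\ in compressed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the \emph{dynamic compressed index} theorem of Nishimoto, I, Inenaga, Bannai and Takeda, with all of its deterministic bounds. The index takes $O(\min(z\log N\log^*M,N))$ words for a text of length $N\le M$ with $z$ LZ77 factors, and supports pattern search, insertion, deletion and copying. The original proof builds a ``common sequence'' for each substring and develops a series of lemmas about it. We replace these by one fact: a node of the derivation tree that has $\Theta(\log^*M)$ neighbours of its own level on each side within a substring reappears in every occurrence of that substring. The space bound, string comparison, updates and search all follow directly from this fact. So does the same authors' bound for LZ77 factorization in compressed space.
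\end{abstract}

\section{Introduction}

\subsection{Dynamic compressed index}

A text index lists the occurrences of a query pattern in a text $T$. In the dynamic compressed version of the problem, $T$ is edited between queries and the index must stay about as small as a compressed form of $T$. Early solutions were based on compressed suffix arrays and the FM-index~\cite{Hon,Salson}. Nishimoto et al.~\cite{Index} obtained a solution whose size is governed by the LZ77 factorization. We give a simpler proof of their theorem.

\begin{theorem}[\cite{Index}]\label{thm:index}
Let $T$ be a dynamic text whose length $N$ never exceeds $M$. Let $z$ be the number of its LZ77 factors and $w$ the size of its signature encoding, and put
\[
\fA=\min\Bigl\{\tfrac{\log\log M\,\log\log w}{\log\log\log M},\ \sqrt{\tfrac{\log w}{\log\log w}}\Bigr\}.
\]
Then $w=O(\min(z\log N\log^*M,N))$, and there is a deterministic index of $O(w)$ words that
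\begin{enumerate}
\item reports the $\occ$ occurrences of a pattern $P$ in time
\[
O\bigl(|P|\fA+\log w\log|P|\log^*M\,(\log N+\log|P|\log^*M)+\occ\log N\bigr);
\]
\item inserts or deletes a string $Y$ at any position in amortized time
\[
O\bigl((|Y|+\log N\log^*M)\log w\log N\log^*M\bigr);
\]
\item inserts a copy of any substring of $T$ in amortized time $O(\log w\,(\log N\log^*M)^2)$.
\end{enumerate}
\end{theorem}

Call a node of the derivation tree \emph{deep} for a substring if enough of its neighbours on the same level lie inside that substring. Only $O(\log^*M)$ nodes per level overlap the substring without being deep. A short induction (Lemma~\ref{lem:twin}) shows that deep nodes reappear wherever the substring does. We use this four times:
\begin{itemize}
\item the leftmost node with a given label is not deep for an LZ77 factor, which bounds the space;
\item a comparison of two strings never opens a node that is deep for their common prefix;
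\item an update need not recompute the nodes that are deep for the pieces it retains;
\item a search need not split the pattern at a point surrounded by deep nodes.
\end{itemize}
Every claim about strings or grammars is proved below. For Theorem~\ref{thm:index} we quote only a dictionary and a range reporting structure (Lemmas~\ref{lem:dict} and~\ref{lem:range}), both of which the original proof also needs.

\subsubsection{Related work.}
The signature encoding is due to Mehlhorn et al.~\cite{MSU} and rests on the deterministic coin tossing of Cole and Vishkin~\cite{CV}. Sahinalp and Vishkin~\cite{SV} used such parsings for compression, and Alstrup et al.~\cite{ABR} used them for dynamic pattern matching. The reduction from searching a grammar to range reporting is that of Claude and Navarro~\cite{CN}. We keep all of this. We also keep the treatment of runs, the restriction to few splits and the greedy comparison of strings from~\cite{Index,LCE}.

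What we remove is the \emph{common sequence}. In~\cite{Index} it is defined by two mutually recursive families of sequences, trimmed by four kinds of margins. Its length, its ancestors and its computation each need a lemma. These lemmas, and the resulting bounds for space, comparisons and updates, are imported from the companion paper~\cite{LCE}. The recent index of Nishimoto and Tabei~\cite{NT} uses less space but is randomized, and it relies on an analogous object, the popped sequence. Our proof neither defines nor computes such a sequence.

The closest argument to ours is that of Christiansen and Ettienne~\cite{CE}, later extended in~\cite{CEKNP}. For a static, randomized grammar, they show that equal substrings have equal nodes except for a few at the ends of each level. From this they derive the size bound and a set of splits taken from the ends of the pattern's levels. Lemma~\ref{lem:twin} is a deterministic counterpart, and Lemmas~\ref{lem:size} and~\ref{lem:split} follow their plan. Our contribution is to state the principle as a counting test in one tree. In this form it has a direct proof, it yields the splits without a case analysis, and it also suffices for comparisons and updates.

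\subsection{Computing LZ77 factorization in compressed space}

\begin{definition}[LZ77 factorization without self-references~\cite{LZ}]
The factorization $T=f_1\cdots f_z$ is formed from left to right. The factor $f_i$ is the longest nonempty prefix of the remaining text that occurs in $f_1\cdots f_{i-1}$, or the next letter if there is no such prefix.
\end{definition}

The second result of~\cite{Index} follows from the same lemmas.

\begin{theorem}[\cite{Index}]\label{thm:lz}
From the signature encoding of $T$, the LZ77 factorization of $T$ can be computed in $O(z\log w\log^3N(\log^*M)^2)$ time and $O(w)$ working space.
\end{theorem}

Here we follow the reduction of~\cite{Index} to range minimum queries and replace only its ingredients. Section~\ref{sec:lz} is not needed for Theorem~\ref{thm:index}.

\section{Preliminaries}

\subsection{Strings}

We write $S[i..j]$ for a substring of $S$ and $S^R$ for its reverse. A \emph{fragment} is a substring together with its position. Two fragments \emph{match} if they spell the same string. \emph{Offset} $q$ of a fragment is the gap after its $q$-th letter.

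We use a word RAM with words of $\Omega(\log M)$ bits, on which the lowest set bit of a word can be found in constant time~\cite{FW}. Letters are integers of $O(\log M)$ bits. In bounds, $\log x$ means $\max(1,\log_2x)$. For an update, $N$ and $w$ denote the larger of their values before and after it. Space is the number of words in use. It excludes the scratch memory of an operation, which is $O(|P|)$ for a search and $O(|Y|+\log^*M)$ for an update.

\subsection{Grammars as compressed representation of strings}

\noindent\textbf{Run-length grammars.}
Each variable $e$ has one production, of one of three kinds:
\[
e\to a\ \ \text{(a letter)},\qquad
e\to e_1\cdots e_r,\ 2\le r\le12\ \ \text{(a block)},\qquad
e\to e_1^{\,r},\ r\ge1\ \ \text{(a run)}.
\]
The right-hand side is the \emph{key} of $e$ and takes $O(1)$ words. The string derived from $e$ is $\val(e)$. In the derivation tree, letter variables label the leaves and a run has $r$ children. The \emph{size} of the grammar is the number of variables, all of which must occur in the tree.

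\medskip\noindent\textbf{Representation.}
The record of $e$ holds its key, its height, $|\val(e)|$, and a doubly linked \emph{parent list} of the variables whose keys mention $e$. In total this is $O(1)$ words per variable. It supports two operations on a derivation tree of height $h$.
\begin{itemize}
\item A \emph{descent} finds all ancestors of a given leaf, with their positions, in $O(h)$ time. It uses one division at each run.
\item An \emph{ascent} lists the positions of all nodes labelled $e$ in $O(h)$ time each. It follows parent lists upwards, branching over every place in which a variable is a child. Each branch reaches the root and identifies a different node.
\end{itemize}
Variables are found from their keys by a dictionary.

\begin{lemma}[\cite{BF,AT}]\label{lem:dict}
A set of $w$ keys of $O(\log M)$ bits can be stored in $O(w)$ words so that lookups, insertions and deletions take $O(\fA)$ deterministic time.
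\end{lemma}

\section{Signature encoding}

We begin with the standard rule for forming blocks, and include its proof.

\begin{lemma}[Locally consistent parsing~\cite{CV,MSU}]\label{lem:rule}
There are $\Delta=O(\log^*M)$ and a rule that divides any sequence $s[1..n]$ of $O(\log M)$-bit integers, with $n\ge2$ and distinct neighbours, into blocks of $2$ to $12$ elements. Whether a gap separates two blocks depends only on the $\Delta$ elements on each side of it (or on all elements of a side that has fewer). The rule can be applied in $O(n)$ time, given a table of $O(1)$ words that is computed once in $o(\log M)$ time.
\end{lemma}

\begin{proof}
Put $c_0=s$ and $c_{j+1}[i]=2b+(\text{bit $b$ of }c_j[i])$. Here $b$ is the lowest bit position in which $c_j[i]$ and $c_j[i+1]$ differ, and $b=0$ for $i=n$. Neighbours remain distinct, since $c_{j+1}[i]=c_{j+1}[i+1]$ would mean that $c_j[i]$ and $c_j[i+1]$ agree in bit $b$. Values below $B$ become values below $2\lceil\log_2B\rceil$. So for a fixed $k=\log^*M+O(1)$, $k\geq 2$, all values of $c_k$ lie in $\{0,\dots,5\}$.

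End a block at $n$, and at every $i$ with $2\le i\le n-2$ and $c_k[i-1]<c_k[i]>c_k[i+1]$. This rule is local with $\Delta=k+2$, and each block has at least two elements. A block without its last element has no interior local maximum. Its values therefore fall and then rise, and there are at most $11$ of them.

For the running time, compute only $c_1$ and $c_2$. The $2\Delta$ entries of $c_2$ around a gap, padded with blanks at the ends, determine the decision there. They occupy $O(\Delta\log\log\log M)=o(\log\log M)$ bits. Slide this window along the sequence and read each decision from a table of $(\log M)^{o(1)}$ bits.
\end{proof}

A \emph{signature tree} of a string is built level by level. Level $0$ has one leaf per letter. Round $t=1,2,\dots$ erases some of the boundaries between nodes of level $t-1$, and each resulting group becomes the children of a node of level $t$. In odd rounds the groups are the maximal runs of equal labels, including runs of length one. In even rounds they are the blocks of Lemma~\ref{lem:rule}. We stop at the first level $h$ with a single node. In every round, \emph{the fate of a boundary depends only on the $\Delta$ labels on each side of it}.

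The key of a node is its letter or the list of its children's labels. Its label, called a \emph{signature}, is an $O(\log M)$-bit integer, and different keys must get different signatures. Adjacent runs thus have different signatures, as Lemma~\ref{lem:rule} requires.

For the text, signatures are assigned through the dictionary. A known key gets its stored signature, and a new key gets an unused one, say the address of its record. The resulting grammar is the \emph{signature encoding} of $T$, and $w$ is its size.\footnote{We use only the properties listed in Lemma~\ref{lem:rule}. The rule used in~\cite{Index}, with blocks of $2$ to $4$ elements, also has them. With that rule our grammar is the one in~\cite{Index}, apart from the splitting of blocks into binary productions and possibly one extra root, which changes $w$ by a constant factor.}

Two signature trees are \emph{compatible} if a node of one and a node of the other have equal signatures exactly when they have equal keys. Equal signatures then imply equal levels and equal strings. Trees built with the same dictionary are compatible. In particular, the tree of $T$ is compatible with itself.

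Blocks have at least two children, so a node of level $t$ covers at least $2^{\lfloor t/2\rfloor}$ letters. Hence $h=O(\log N)$, and at most $4y$ nodes lie inside a fragment of length $y$.

\subsection{Deep nodes}

\begin{definition}
Let $m_t=2\Delta$ for even $t$ and $m_t=3\Delta$ for odd $t$. A node of level $t$ is \emph{deep} for a fragment $F$ if it lies inside $F$ together with $m_t$ nodes of level $t$ on each side. A node that overlaps $F$ and is not deep is \emph{shallow} for $F$.
\end{definition}

Each level has at most $6\Delta+2$ shallow nodes. It has at most two if its nodes are too long to fit inside $F$. Therefore
\begin{equation}\label{eq:shallow}
\text{only $O(h+\Delta\log|F|)$ nodes are shallow for $F$.}
\end{equation}

\begin{lemma}\label{lem:twin}
Let $F$ and $F'$ be matching fragments in compatible trees. Every node $u$ that is deep for $F$ has a \emph{twin} in the second tree: a node with the same level and signature as $u$, placed in $F'$ as $u$ is in $F$.
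\end{lemma}

\begin{proof}
We use induction on the level $t$ of $u$. The case $t=0$ is clear, so let $t>0$. On either side of $u$, the $m_t$ neighbours have at least $m_{t-1}+\Delta$ children. Indeed, for odd $t$ they have at least $m_t=3\Delta$ children, and for even $t$ at least $2m_t=4\Delta$.

Hence the children of $u$, and $\Delta$ further nodes of level $t-1$ on each side, are deep. By induction they have twins. These nodes determine the fate in round $t$ of every boundary between the children of $u$ and at both ends of $u$. So the twins of the children also form a group. It has the same key as $u$, and hence the same signature.
\end{proof}

\begin{lemma}\label{lem:size}
$w=O(\min(z\Delta\log N,N))$.
\end{lemma}

\begin{proof}
The tree has at most $4N$ nodes. For the other bound, let $u$ be the leftmost node with a given signature, and let $f$ be an LZ77 factor that overlaps it. If $u$ were deep for $f$, then $f$ would have more than one letter and hence an earlier occurrence, which would contain a twin of $u$ further left. So $u$ is shallow for one of the $z$ factors, and~\eqref{eq:shallow} applies.
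\end{proof}

\begin{lemma}\label{lem:compare}
Let $F$ and $F'$ be fragments in compatible trees of height at most $h$, each given as a range of $\val(e)$ for a signature $e$ of its tree. They can be compared lexicographically in $O(h+\Delta\log\ell)$ time, where $\ell$ is the length of their longest common prefix. This includes deciding whether one is a prefix of the other. The same holds for their reverses.
\end{lemma}

\begin{proof}
For each fragment, take the maximal nodes of the subtree of $e$ that lie inside it, and put them on a stack with the leftmost on top. Consecutive children of a run share one entry with a multiplicity. Two descents produce these $O(h)$ entries. While both stacks are nonempty, do the following.
\begin{itemize}
\item If the top signatures are equal, remove from both top entries as many copies as the smaller one holds.
\item If they differ and both nodes are leaves, stop: this is the first mismatch.
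\item Otherwise \emph{open} the top node of higher level (either one in a tie), replacing it by its children.
\end{itemize}
A removal eliminates an entry and an opening adds $O(1)$ entries. So the time is $O(h)$ plus $O(1)$ per opened node.

Let $C$ be the common prefix, viewed as a fragment in each tree. Apart from $O(h)$ nodes that start just after $C$, every opened node overlaps $C$. By~\eqref{eq:shallow}, it suffices to show that no node deep for $C$ is opened.

Suppose that a deep node or its twin is opened. Call the first of the two to be opened $u$, and the other $u'$. At that moment the top of the other stack starts where $u'$ starts. The node $u'$ covers a proper part of $C$, so it lies at or below an initial stack entry, and it has not been opened. That top is therefore $u'$ or a proper ancestor of $u'$. In the first case the signatures are equal, and in the second the ancestor has the higher level. In neither case is $u$ opened, a contradiction. Reverses are handled symmetrically.
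\end{proof}

\subsection{Dynamic signature encoding}

Let $y=|Y|$ for the insertion or deletion of a string $Y$, and let $y=0$ for copying.

\begin{lemma}\label{lem:update}
An update creates and destroys $O(y+\Delta\log N)$ signatures, and the encoding can be updated in $O((y+\Delta\log N)\Delta\log N)$ time.
\end{lemma}

\begin{proof}
The new text consists of at most three fragments of the old text, called \emph{pieces}, and possibly the inserted string $Y$. We keep all old signatures until the new tree is complete, so the two trees are compatible.

Call a node of the new tree \emph{inherited} if it is the twin of an old node that is deep for a piece, and \emph{fresh} otherwise. A fresh node lies inside the inserted $Y$, or is shallow for a piece, or is deep for a piece. In the last case its twin in the old tree is shallow for that piece, since otherwise the node would be inherited. By~\eqref{eq:shallow}, there are $O(y+\Delta\log N)$ fresh nodes. Inherited nodes need no new signatures, so we carry out the construction of the new tree for the fresh nodes only.

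On each level the inherited nodes form at most three \emph{segments}, one per piece. We locate them by $O(\Delta)$ descents near the ends of the pieces in the old tree. A finished level is stored as its segments and a sorted array of its fresh nodes. We can then \emph{read} its node at any position in $O(\log N)$ time, by binary search or by a descent in the old tree.

The fresh nodes of level $0$ are letters taken from $Y$ or from the old text. To build level $t>0$, sweep from left to right and skip the segments of level $t$. At any other point of the sweep a fresh node begins, and we find its children on level $t-1$ as follows.
\begin{itemize}
\item If $t$ is even, read the next $12$ nodes and $\Delta$ more on each side, as far as they exist, and apply Lemma~\ref{lem:rule}.
\item If $t$ is odd, read nodes until the signature changes. After an inherited node, jump to the end of its old parent or of its segment, whichever comes first. The old parent is a maximal run, so the skipped nodes have the same signature, and after the jump the run or the segment has ended. This takes $O(1)$ reads plus one per fresh child.
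\end{itemize}
Then look up the key, and create a signature if it is missing. In total we make $O(\Delta)$ reads per fresh node and per level, and $O(1)$ dictionary operations per fresh node. Since $\fA=O(\log N)$, this is within the time bound.

Finally, starting from the old root, recursively destroy each signature that has an empty parent list and is not the new root. This removes exactly the signatures absent from the new tree. By Lemma~\ref{lem:twin}, an old node with such a signature lies inside the deleted fragment or is shallow for a piece. There are $O(y+\Delta\log N)$ such nodes.
\end{proof}

\section{Dynamic Compressed Index}\label{sec:index}

\noindent\textbf{Index for run-length grammars.}
Consider an occurrence of a string $P$ with $|P|\ge2$, and let $v$ be the lowest node that contains it. The occurrence starts in one child of $v$ and ends in a later one. Its \emph{split} is the number of its letters in the child where it starts.

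For each signature $e$ with children $e_1,\dots,e_r$ and each $1\le j<r$, taking only $j=1$ if $e$ is a run, create a \emph{point} $(e,j)$ with coordinates
\[
\val(e_j)^R\qquad\text{and}\qquad\val(e_{j+1})\cdots\val(e_r).
\]
There are $O(w)$ points. We keep them in two balanced search trees, one sorted by each coordinate, with ties broken arbitrarily. A point \emph{fits} $q$ if $P[1..q]^R$ is a prefix of its first coordinate and $P[q+1..|P|]$ is a prefix of its second. The points that fit $q$ form a \emph{rectangle}, the intersection of an interval of each order.

Let $v$ be a node labelled $e$. We ask when an occurrence with lowest node $v$ and split $q$ starts in the $j$-th child of $v$. If $e$ is a block, this happens exactly when $(e,j)$ fits $q$. If $e$ is a run, it happens exactly when $(e,1)$ fits $q$ and $|P|-q\le(r-j)|\val(e_1)|$. For a fitting point, this inequality holds on an interval of values of $j$ starting at $1$. Thus every fitting point yields at least one occurrence. Ascents from the fitting points list each occurrence with split $q$ exactly once, in $O(h)$ time per occurrence.

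\medskip\noindent\textbf{Index for signature encodings.}
Only a few splits are possible. For a fragment $F$ in a signature tree, take on each level the first $4\Delta$ and the last $4\Delta$ boundaries strictly inside $F$, or all of them if there are fewer. Let $Q(F)$ be the set of their offsets.

\begin{lemma}\label{lem:split}
In a compatible tree, every occurrence of the string spelled by $F$, where $|F|\geq 2$, has its split in $Q(F)$.
\end{lemma}

\begin{proof}
Suppose that an occurrence with lowest node $v$ has split $q\notin Q(F)$. Let $t$ be the highest level on which offset $q$ of $F$ is a boundary. On that level, at least $4\Delta$ nodes lie inside $F$ on each side of $q$. The nearest $\Delta$ on each side are therefore deep and have twins. So the other tree also has this boundary on level $t$, and also erases it in round $t+1$. This boundary separates two children of $v$, so the twin that ends at $q$ is a child of $v$. By the definition of the split, that child contains the first letter of the occurrence. But the twin of a deep node does not, a contradiction.
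\end{proof}

The rectangles are searched with Blelloch's structure. It needs constant-time comparison of coordinates, which the order maintenance structure of Dietz and Sleator provides.

\begin{lemma}[\cite{Blelloch,DS}]\label{lem:range}
A set of $n$ points, ordered by two lists, can be maintained in $O(n)$ words with the following deterministic bounds. Inserting a point, given its neighbours in both lists, and deleting a point take amortized $O(\log n)$ time. Given an interval of each list, the $k$ points lying in both can be reported in $O((1+k)\log n)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The index consists of the signature encoding, the two search trees and the structure of Lemma~\ref{lem:range}. It takes $O(w)$ words, and Lemma~\ref{lem:size} bounds $w$. Recall that $\Delta=O(\log^*M)$ and that $h$ and $\log w$ are $O(\log N)$.

\emph{Search.} A single letter needs one lookup and an ascent, so assume $2\le|P|\le N$. Build a signature tree of $P$ without changing the dictionary: a node whose key is found gets the stored signature, and every other node gets a temporary signature of its own. This takes $O(|P|\fA)$ time. The tree is compatible with that of $T$, because every key of $T$ is in the dictionary. It has $O(\log|P|)$ levels, so $|Q(P)|=O(\Delta\log|P|)$.

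For each $q\in Q(P)$, find the rectangle by binary search in the two search trees. This takes $O(\log w)$ comparisons, each costing $O(\log N+\Delta\log|P|)$ by Lemma~\ref{lem:compare}. Report the points of the rectangle by Lemma~\ref{lem:range}, and list their occurrences by ascents. By Lemma~\ref{lem:split}, no occurrence is missed. At most $\occ$ points are reported, so the total time is
\[
O\bigl(|P|\fA+\Delta\log|P|\cdot\log w\cdot(\log N+\Delta\log|P|)+\occ\log N\bigr).
\]

\emph{Update.} Apply Lemma~\ref{lem:update}, delete the points of the destroyed signatures, and insert the points of the created ones. There are $O(y+\Delta\log N)$ such points. Each needs $O(\log w)$ comparisons of cost $O(\Delta\log N)$ and one update in Lemma~\ref{lem:range}. The total is $O((y+\Delta\log N)\log w\cdot\Delta\log N)$ amortized time. Taking $y=|Y|$ and $y=0$ gives the two stated bounds.
\end{proof}

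\section{LZ77 factorization in compressed space}\label{sec:lz}

We replace range reporting by the following static structure.

\begin{lemma}[\cite{Agarwal}]\label{lem:min}
For $n$ weighted points in the plane, a structure that returns the minimum weight in a rectangle in $O(\log^2n)$ time can be built in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lz}]
A left-to-right depth-first search that enters each signature once finds the leftmost node of every signature in $O(w)$ time. Give the point $(e,j)$ as its weight the position in $T$ at which the $j$-th child of the leftmost node labelled $e$ ends. Sort the points by both coordinates using Lemma~\ref{lem:compare}, and apply Lemma~\ref{lem:min} to their ranks. By Lemma~\ref{lem:size}, this takes $O(w\log w\cdot\Delta\log N)=O(z\Delta^2\log w\log^2N)$ time.

Let $F$ be a fragment of $T$. If $|F|=1$, we already know its leftmost occurrence. Otherwise let $\mu_q$ be the least weight of a point that fits $q$ for the pattern $F$, or $\infty$ if there is none. By Section~\ref{sec:index}, the leftmost occurrence of $F$ starts at $\min_{q\in Q(F)}(\mu_q-q+1)$. We generate the $O(\Delta\log N)$ candidates $q$ one at a time by descents. Each costs $O(\Delta\log w\log N)$ time for its rectangle and its minimum.

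The fragment $T[p..p+k-1]$ occurs in $T[1..p-1]$ exactly when its leftmost occurrence ends before $p$. Binary search on $k$ therefore finds the factor starting at $p$, and an earlier occurrence if it has one, with $O(\log N)$ such tests. The total time is $O(z\Delta^2\log w\log^3N)$. The working space is $O(w+h)$, which is $O(w)$ because different levels have different signatures.
\end{proof}

\end{document}
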